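\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[most]{tcolorbox}

\newcommand{\crq}[1]{{\boxtimes(#1)}}
\newcommand{\nr}{\textnormal{\textsc{nr}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\EE}{\mathbb E}

\newtcolorbox{defbox}[1]{colback=gray!4,colframe=gray!50,colbacktitle=gray!22,coltitle=black,boxrule=0.6pt,arc=2pt,fonttitle=\bfseries,title={#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[Towards Archdeacon's conjecture]{Towards Archdeacon's conjecture: rounding a rotation system to a drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
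For a rotation system $\Pi$ of $K_n$, let $\crq{\Pi}$ count the $4$-vertex subsystems that come from a simple drawing of $K_4$ with one crossing, and let $\nr(\Pi)$ count those that come from no simple drawing. Archdeacon conjectured that $\crq{\Pi}+\nr(\Pi)$ is at least the Harary--Hill number $Z(n)$. Salazar recently proved that $\crq{\Pi}+3\,\nr(\Pi)\ge Z(n)$, and Chikkatur and Zeng proved by computer that $\crq{\Pi}+\nr(\Pi)\ge(8/9-o(1))Z(n)$. We improve both results. We lower the coefficient $3$ to $11/4$ for every $n$, by rounding $\Pi$ at random to a drawing with few odd crossings. Together with a Fourier-analytic inequality for cyclic orders, this raises the constant $8/9$ to $\frac{17}{24}+\frac{21}{10\pi^2}>0.9211$. No computer is needed to check the proofs. The conjecture itself remains open.
\end{abstract}

\subjclass[2020]{05C10, 05C62}
\keywords{rotation system, Archdeacon's conjecture, Harary--Hill conjecture, independent odd crossing number}

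\maketitle

\section{Introduction}\label{sec:intro}

A {\em drawing} of a graph places the vertices at distinct points of the plane, and joins the ends of each edge by a simple arc that avoids the other vertices. We require that two edges have finitely many common points, that they cross at each common interior point, and that no three edges share an interior point. The drawing is {\em simple} if any two edges have at most one common point. Drawings that are not simple play an essential role in this paper.

A {\em rotation system} $\Pi$ of $K_n$ assigns to each vertex $v$ a cyclic order $\pi(v)$ of the other vertices. A drawing gives one, by reading the edges anticlockwise around each vertex. A {\em quad} is a set of four vertices, and $\Pi$ restricts to a rotation system of $K_4$ on each quad. The quad is {\em plane} if this restriction comes from a drawing with no crossings, {\em crossing} if it comes from a simple drawing with one crossing, and {\em non-realizable} otherwise. Following~\cite{Salazar}, we write $\crq{\Pi}$ and $\nr(\Pi)$ for the numbers of crossing and of non-realizable quads.

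\subsection{Archdeacon's conjecture and the purpose of this paper}

Harary and Hill~\cite{HH} conjectured that the crossing number of $K_n$ is
$$
Z(n):=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor ,
$$
and this was proved by OpenAI~\cite{OpenAI} in 2026. If $\Pi$ comes from a simple drawing, then $\nr(\Pi)=0$ and $\crq{\Pi}$ is the number of crossings. Archdeacon (see~\cite{AMRS}) proposed that the lower bound does not depend on the existence of a drawing.

\begin{conjecture}[Archdeacon]\label{con:arch}
Every rotation system $\Pi$ of $K_n$ satisfies $\crq{\Pi}+\nr(\Pi)\ge Z(n)$.
\end{conjecture}

The two strongest general results that we know of approach the conjecture from different sides. Salazar~\cite{Salazar} kept the bound $Z(n)$ and increased the coefficient of $\nr(\Pi)$, proving that
\begin{equation}\label{eq:salazar}
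\crq{\Pi}+3\,\nr(\Pi)\ge Z(n).
\end{equation}
Chikkatur and Zeng~\cite{CZ} kept the coefficient and weakened the bound, proving that
\begin{equation}\label{eq:cz}
\crq{\Pi}+\nr(\Pi)\ge\big(\tfrac89-o(1)\big)Z(n).
\end{equation}
Our purpose is to improve both inequalities. We neither prove nor disprove Conjecture~\ref{con:arch}.

\subsection{Our main results}

The first result strengthens~\eqref{eq:salazar} for every $n$.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a rotation system of $K_n$, where $n\ge3$. Then
$$
\crq{\Pi}+\Big(\frac{11}4-\frac4n\Big)\nr(\Pi)\ge Z(n).
$$
Moreover,
$$
\crq{\Pi}+\Big(\frac32+\frac{8\,\nr(\Pi)}{n^2}\Big)\nr(\Pi)\ge Z(n).
$$
\end{theorem}

Thus the coefficient $3$ can always be replaced by $11/4$, and by $3/2+o(1)$ when $\nr(\Pi)=o(n^2)$. The second result has a coefficient smaller than the conjectured one, at the price of a constant factor on the right.

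\begin{theorem}\label{thm:fourier}
Let $\Pi$ be a rotation system of $K_n$, where $n\ge 3$. Then
$$
\crq{\Pi}+\frac34\,\nr(\Pi)\ge\Big(\frac23+\frac{12}{5\pi^2}\Big)Z(n)-\frac38n^3 .
$$
\end{theorem}

The constant here exceeds $0.9098$, so Theorem~\ref{thm:fourier} already improves~\eqref{eq:cz}. Adding $1/8$ of the first inequality of Theorem~\ref{thm:main} to $7/8$ of Theorem~\ref{thm:fourier}, and noting that $\frac18\cdot\frac{11}4+\frac78\cdot\frac34=1$, we obtain more.

\begin{corollary}\label{cor:ratio}
Every rotation system $\Pi$ of $K_n$ with $n\ge3$ satisfies
$$
\crq{\Pi}+\nr(\Pi)\ge\Big(\frac{17}{24}+\frac{21}{10\pi^2}\Big)Z(n)-\frac{n^3}3 .
$$
In particular, $\crq{\Pi}+\nr(\Pi)\ge0.9211\,Z(n)$ if $n$ is large enough.
\end{corollary}

\subsection{Background on the conjecture and on the methods}

\subsubsection{Earlier work on rotation systems}
Chikkatur and Zeng~\cite{CZ} verified Conjecture~\ref{con:arch} by computer for $n\le10$, and proved it for antipodally shellable rotation systems. Their proof of~\eqref{eq:cz} uses a semidefinite certificate that is checked by computer on all rotation systems of $K_5$. By hand they obtained the constant $2/3$.

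Salazar proved~\eqref{eq:salazar} by extending the polynomial method of~\cite{OpenAI}. He attaches a sign to each pair of disjoint edges, and the method bounds the number of nonzero signs from below. All three signs of a non-realizable quad are nonzero, which explains the coefficient $3$. We use his signs throughout.

\subsubsection{Odd crossings}
Balko~\cite{Balko} extended the Harary--Hill bound to pairs of edges that cross an odd number of times, in drawings where adjacent edges do not cross. Schaefer and \v Stefankovi\v c removed the condition on adjacent edges. Their theorem is the one substantial result that we use without proof.

\begin{theorem}[{\cite[Theorem~1]{SS}}]\label{thm:ss}
In every drawing of $K_n$, at least $Z(n)$ unordered pairs of disjoint edges cross an odd number of times.
\end{theorem}

Here and below, two edges are {\em disjoint} if they have no common endvertex. Theorem~\ref{thm:ss} is needed for Theorem~\ref{thm:main} but not for Theorem~\ref{thm:fourier}.

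To apply it we build drawings by pulling edges over vertices. This technique goes back to van Kampen and Tutte~\cite{Tutte}, and Kyn\v cl~\cite{Kyncl} used it to characterize the crossing parities of drawings of $K_n$. Our averaging over a root vertex is the coning argument familiar from coboundary expansion~\cite{MW,Gromov}.

\subsubsection{Pairs of cyclic orders}
Comparing the rotations at two vertices is a classical way to find crossings~\cite{Kleitman,Woodall}. De Klerk, Maharry, Pasechnik, Richter and Salazar~\cite{dK} turned it into a quadratic program for complete bipartite graphs. Brosch and Polak~\cite{BP} obtained the asymptotic constant $0.8878$ from this program, by computing a relaxation with a single positive semidefinite block. Our proof of Theorem~\ref{thm:fourier} follows the same plan, but uses two explicit positive semidefinite kernels. Both kernels are known in statistics, from the work of Daniels~\cite{Daniels} on rank correlation and of Fisher and Lee~\cite{FL} on circular correlation.

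\section{Orientations, quads and signs}\label{sec:signs}

From now on $\Pi$ is a fixed rotation system of $K_n$, with vertex set $[n]=\{1,\dots,n\}$.

\begin{defbox}{The orientation of a triple at a vertex}
For distinct vertices $v,a,b,c$, let $[v;a,b,c]=+1$ if $a,b,c$ occur in this cyclic order in $\pi(v)$, and let $[v;a,b,c]=-1$ otherwise.
\end{defbox}

This symbol changes sign when two of $a,b,c$ are exchanged. For distinct $v,a,b,c,d$ it satisfies
\begin{equation}\label{eq:cocycle}
[v;b,c,d]-[v;a,c,d]+[v;a,b,d]-[v;a,b,c]=0 .
\end{equation}
Indeed, the left side is alternating in $a,b,c,d$, and it equals $1-1+1-1$ when these vertices occur in this order in $\pi(v)$.

\begin{defbox}{The labels and the signs of a quad}
Given a quad listed in the order $(a,b,c,d)$, the {\em labels} of its vertices are
\begin{align*}
\mu_a&=[a;b,c,d], & \mu_b&=-[b;a,c,d],\\
\mu_c&=[c;a,b,d], & \mu_d&=-[d;a,b,c].
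\end{align*}
The {\em sign} of the ordered pair of directed edges $(ab,cd)$ is
$$
\sign(ab,cd)=\tfrac14(\mu_c+\mu_d-\mu_a-\mu_b).
$$
The quad {\em splits} two of its vertices if their labels are different.
\end{defbox}

Listing the quad in another order multiplies all four labels by the sign of the permutation. So splitting does not depend on the order, and
$$
\sign(ba,cd)=\sign(ab,dc)=\sign(cd,ab)=-\sign(ab,cd).
$$
These are the signs of~\cite{Salazar}. Directly from the definition,
\begin{equation}\label{eq:split}
\{v,w,p,q\}\text{ splits $v$ and $w$}\iff[v;w,p,q]=[w;v,p,q].
\end{equation}

The well-known classification of the sixteen rotation systems of $K_4$ (see~\cite[Table~1]{Salazar}) says that a quad is plane, crossing or non-realizable according as its labels are divided $4:0$, $2:2$ or $3:1$ between the two values. This gives the following.

\begin{observation}\label{obs:types}
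\leavevmode
\begin{itemize}
\item A plane quad splits no pair of vertices, and its three pairs of disjoint edges have sign $0$.
\item A crossing quad splits four pairs of vertices. The two pairs that it does not split form a pair of disjoint edges of sign $\pm1$, and the other two signs are $0$.
\item A non-realizable quad splits three pairs of vertices, and each of its three signs is $\pm\frac12$.
\end{itemize}
\end{observation}

\section{The two proofs in outline (Optional)}

The signs behave like the algebraic crossing numbers of a drawing, except that some of them are not integers. To prove Theorem~\ref{thm:main} we round them. They cannot be rounded independently, because the result has to come from a drawing. However, all the signs can be expressed through the quads that contain one vertex $z$, and the signs of those quads can be rounded freely.

We toss one coin for each edge to decide the direction of the rounding. A non-realizable quad then receives $3/2$ odd pairs on average, where the proof of~\eqref{eq:salazar} charges it $3$. The price is that some other quads, which we call exposed, gain one odd pair on average. We show that for a suitable $z$ there are at most $\frac54\nr(\Pi)$ of them.

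For Theorem~\ref{thm:fourier} we count split pairs. By~\eqref{eq:split} this amounts to counting agreements between two rotations. A family of cyclic orders cannot consist of orders that are all nearly the reverse of one another, and we make this quantitative by viewing each cyclic order as a uniformly distributed angle.

\section{Reducing the proof of Theorem~\ref{thm:main} to two propositions}\label{sec:reduce}

\begin{defbox}{Marked triples and exposed quads}
Fix a vertex $z$, the {\em root}. A triple $t$ of vertices is {\em marked} if $z\notin t$ and $t\cup\{z\}$ is a non-realizable quad.

\smallskip
A quad is {\em exposed} if it contains exactly two marked triples, say $\{p,q,w\}$ and $\{p,q,w'\}$, and it does not split $w$ and $w'$. We let $e(z)$ be the number of exposed quads when the root is $z$.
\end{defbox}

\begin{proposition}\label{pro:round}
For every vertex $z$ there is a drawing of $K_n$ in which at most
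$$
\crq{\Pi}+\tfrac32\,\nr(\Pi)+e(z)
$$
pairs of disjoint edges cross an odd number of times.
\end{proposition}

\begin{proposition}\label{pro:count}
$\displaystyle\sum_{z\in[n]}e(z)\le\Big(\frac{5n}4-4\Big)\nr(\Pi)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{pro:round} and~\ref{pro:count}]
By Theorem~\ref{thm:ss} and Proposition~\ref{pro:round}, for every $z$ we have
\begin{equation}\label{eq:rooted}
\crq{\Pi}+\tfrac32\,\nr(\Pi)+e(z)\ge Z(n).
\end{equation}
Averaging over $z$ and using Proposition~\ref{pro:count} gives the first inequality.

For the second, choose a root $z$ that lies in at most $4\,\nr(\Pi)/n$ non-realizable quads. Then there are at most this many marked triples. Each exposed quad is the union of two of them, so $e(z)\le8\,\nr(\Pi)^2/n^2$, and we apply~\eqref{eq:rooted}.
\end{proof}

\section{Proof of Proposition~\ref{pro:round}}\label{sec:round}

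Fix the root $z$. For a triple $\{a,b,c\}$, let $T(abc)=1$ if it is marked and $T(abc)=0$ otherwise.

\subsection{Expressing the signs through the root}

For distinct vertices $a,b,c,d$ we define
\begin{align*}
\phi(ab,c)&=\begin{cases}\sign(ab,cz)&\text{if $z\notin\{a,b,c\}$,}\\ 0&\text{otherwise,}\end{cases}\\[2pt]
\iota(ab,cd)&=\begin{cases}\frac12\big([z;a,b,c]-[z;a,b,d]\big)&\text{if $z\notin\{a,b,c,d\}$,}\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Thus $\iota(ab,cd)=\pm1$ if the pairs $\{a,b\}$ and $\{c,d\}$ alternate in $\pi(z)$, and $\iota(ab,cd)=0$ in all other cases. By Observation~\ref{obs:types}, $\phi(ab,c)=\pm\frac12$ if $\{a,b,c\}$ is marked, and $\phi(ab,c)$ is an integer if it is not.

The next lemma is a local form of the Cycle Identity of~\cite{Salazar}. We give a direct proof.

\begin{lemma}\label{lem:root}
For all distinct vertices $a,b,c,d$,
$$
\sign(ab,cd)=\iota(ab,cd)+\phi(ab,c)-\phi(ab,d)-\phi(cd,a)+\phi(cd,b).
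$$
\end{lemma}

\begin{proof}
If $z$ is one of $a,b,c,d$, then the only term on the right that can be nonzero is the one that omits $z$. It equals $\sign(ab,cd)$ by the symmetries of the sign.

Otherwise we expand
$$
4\big(\sign(ab,cd)-\sign(ab,cz)+\sign(ab,dz)+\sign(cd,az)-\sign(cd,bz)\big)
$$
and group the twenty terms by the vertex whose rotation they involve:
\begin{align*}
&-[a;b,c,d]+[a;b,c,z]-[a;b,d,z]+[a;c,d,z]\\
&+[b;a,c,d]-[b;a,c,z]+[b;a,d,z]-[b;c,d,z]\\
&+[c;a,b,d]-[c;a,b,z]+[c;a,d,z]-[c;b,d,z]\\
&-[d;a,b,c]+[d;a,b,z]-[d;a,c,z]+[d;b,c,z]\\
&+[z;a,b,c]-[z;a,b,d]-[z;a,c,d]+[z;b,c,d].
\end{align*}
By~\eqref{eq:cocycle} each of the first four lines is zero, and the last line equals $2([z;a,b,c]-[z;a,b,d])=4\,\iota(ab,cd)$.
\end{proof}

Doubling the identity and reducing it modulo $2$ gives the first statement below. The second follows by taking a vertex of the five-vertex set as the root.

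\begin{corollary}\label{cor:parity}
A quad is non-realizable if and only if it contains an odd number of marked triples. Every set of five vertices contains $0$, $2$ or $4$ non-realizable quads.
\end{corollary}

\subsection{The random drawing}

For each edge $\{a,b\}$ choose $\varepsilon(ab)=-\varepsilon(ba)\in\{+1,-1\}$, uniformly and independently. Let
$$
\phi'(ab,c)=\phi(ab,c)+\tfrac12\,\varepsilon(ab)\,T(abc).
$$
This is an integer, and $\phi'(ba,c)=-\phi'(ab,c)$. So its parity depends only on the undirected edge $ab$ and the vertex $c$. Define the integer
$$
s(ab,cd)=\iota(ab,cd)+\phi'(ab,c)-\phi'(ab,d)-\phi'(cd,a)+\phi'(cd,b).
$$

\begin{lemma}\label{lem:drawing}
For every choice of $\varepsilon$ there is a drawing $D_\varepsilon$ of $K_n$ in which two disjoint edges $ab$ and $cd$ cross an odd number of times if and only if $s(ab,cd)$ is odd.
\end{lemma}

\begin{proof}
Place the vertices other than $z$ on a circle, in general position and in the order $\pi(z)$, and join them by chords. Place $z$ outside the circle, and join it to the other vertices without crossings. In this drawing $ab$ and $cd$ cross $|\iota(ab,cd)|$ times.

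Now, for each edge $ab$ and each vertex $c\notin\{a,b\}$ with $\phi'(ab,c)$ odd, pull $ab$ over $c$. That is, take a simple path in general position from an interior point of $ab$ to a small circle around $c$, meeting $ab$ only at its start. Reroute $ab$ along one side of the path, around the small circle, and back along the other side. The new crossings along the path come in pairs, and the small circle meets each edge at $c$ once. So the move changes the parity of the number of crossings between $ab$ and each edge at $c$, and it changes no other parity.

After all the moves, the number of crossings of $ab$ and $cd$ is congruent to $s(ab,cd)$ modulo $2$.
\end{proof}

\subsection{The expected number of odd pairs}

\begin{proof}[Proof of Proposition~\ref{pro:round}]
By Lemma~\ref{lem:root},
\begin{align*}
s(ab,cd)=\sign(ab,cd)&+\tfrac12\,\varepsilon(ab)\big(T(abc)-T(abd)\big)\\
&-\tfrac12\,\varepsilon(cd)\big(T(cda)-T(cdb)\big).
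\end{align*}
Call the pair $\{ab,cd\}$ {\em fixed} if both differences on the right are zero. In that case $s(ab,cd)=\sign(ab,cd)$. If the pair is not fixed, then changing one of $\varepsilon(ab)$, $\varepsilon(cd)$ changes $s(ab,cd)$ by $\pm1$, and so $s(ab,cd)$ is odd with probability $1/2$.

Let $Q$ be a quad that contains $j$ marked triples, and let $f(Q)$ be the expected number of its three pairs of disjoint edges for which $s$ is odd. We use Corollary~\ref{cor:parity} and Observation~\ref{obs:types}.

\begin{itemize}\setlength{\itemsep}{3pt}
\item If $j$ is $1$ or $3$, then $Q$ is non-realizable and no pair is fixed. Hence $f(Q)=3/2$.
\item If $j$ is $0$ or $4$, then $Q$ is plane or crossing and all pairs are fixed. Hence $f(Q)$ is $0$ or $1$, respectively.
\item If $j=2$, then $Q$ is plane or crossing. Let $\{p,q,w\}$ and $\{p,q,w'\}$ be its marked triples. The only fixed pair is $\{pq,ww'\}$, and so
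$$
f(Q)=1+|\sign(pq,ww')|.
$$
If $Q$ splits $w$ and $w'$, then $Q$ is crossing and $f(Q)=1$. Otherwise $Q$ is exposed, and $f(Q)$ is $1$ if $Q$ is plane and $2$ if $Q$ is crossing.
\end{itemize}

Summing over all quads, the expected number of pairs of disjoint edges that cross an odd number of times in $D_\varepsilon$ is exactly $\crq{\Pi}+\frac32\nr(\Pi)+e(z)$. For some $\varepsilon$ the number is at most its expectation.
\end{proof}

\section{Proof of Proposition~\ref{pro:count}}\label{sec:count}

We may assume that $n\ge4$, since otherwise there are no quads. Let $M_2$ and $M_4$ be the numbers of five-vertex sets that contain two and four non-realizable quads, respectively. Each quad lies in $n-4$ five-vertex sets, so Corollary~\ref{cor:parity} gives
\begin{equation}\label{eq:M}
2M_2+4M_4=(n-4)\,\nr(\Pi).
\end{equation}

Suppose that $F=\{a,b,c,w,w'\}$ contains exactly two non-realizable quads, namely $\{a,b,c,w\}$ and $\{a,b,c,w'\}$. We call $F$ {\em concordant} if $[w;a,b,c]=[w';a,b,c]$, and we let $S$ be the number of concordant sets.

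\medskip
\noindent{\sc Step 1}.\enspace{\em We have $\sum_ze(z)\le3M_2-S$.}
\medskip

Let $Q$ be exposed for the root $z$. A quad that contains $z$ has at most one marked triple, so $z\notin Q$. By Corollary~\ref{cor:parity} the set $F=Q\cup\{z\}$ has exactly two non-realizable quads, and both contain $z$. In the notation above, $z\in\{a,b,c\}$, and $Q$ is one of
$$
\{w,w',a,b\},\qquad\{w,w',b,c\},\qquad\{w,w',c,a\}
$$
and does not split $w$ and $w'$. Thus each such $F$ accounts for at most three pairs $(z,Q)$.

It remains to see that, if $F$ is concordant, then one of these three quads splits $w$ and $w'$. This is a version of the familiar fact that $K_{2,3}$ cannot be drawn without crossings when its two vertices of degree $3$ have the same rotation. By~\eqref{eq:cocycle},
\begin{align*}
[w;a,b,c]&=[w;w',a,b]+[w;w',b,c]+[w;w',c,a],\\
[w';a,b,c]&=[w';w,a,b]+[w';w,b,c]+[w';w,c,a].
\end{align*}
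If none of the three quads splits $w$ and $w'$, then by~\eqref{eq:split} the right sides are opposite term by term. In that case $F$ is not concordant.

\medskip
\noindent{\sc Step 2}.\enspace{\em We have $S\ge\frac12M_2-3M_4-\nr(\Pi)$.}
\medskip

For each triple $a<b<c$, let $h(a,b,c)$ be the sum of $[w;a,b,c]$ over all $w$ such that $\{a,b,c,w\}$ is non-realizable. We expand $\sum h(a,b,c)^2$.

The diagonal terms add up to $4\,\nr(\Pi)$. Each unordered pair of non-realizable quads with three common vertices contributes $\pm2$, and lies in a unique five-vertex set. A set counted by $M_2$ contains one such pair, which contributes $+2$ exactly when the set is concordant. A set counted by $M_4$ contains six such pairs. Therefore
$$
0\le\sum_{a<b<c}h(a,b,c)^2\le4\,\nr(\Pi)+2S-2(M_2-S)+12M_4,
$$
which proves Step~2.

\medskip
Combining the two steps with~\eqref{eq:M},
\begin{align*}
\sum_ze(z)&\le\tfrac52M_2+3M_4+\nr(\Pi)\\
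&\le\tfrac54(2M_2+4M_4)+\nr(\Pi)=\Big(\frac{5n}4-4\Big)\nr(\Pi).
\end{align*}
This proves Proposition~\ref{pro:count}, and with it Theorem~\ref{thm:main}.\qed

\section{Reducing the proof of Theorem~\ref{thm:fourier} to a proposition on cyclic orders}\label{sec:reduce2}

\begin{defbox}{Cuts and agreements}
A {\em cut} of a cyclic order is a linear order obtained by reading it from some starting element. Two linear orders on the same set {\em agree} on a pair of elements if they put the same one first.
\end{defbox}

\begin{proposition}\label{pro:cyclic}
Let $\rho_1,\dots,\rho_k$ be cyclic orders on $[m]$. For each ordered pair $(i,j)\in[k]^2$ choose any cut of $\rho_i$ and any cut of $\rho_j$, and let $g_{ij}$ be the number of unordered pairs on which these two cuts agree. Then
$$
\frac1{k^2}\sum_{i,j}g_{ij}\ge\Big(\frac1{12}+\frac3{10\pi^2}\Big)m^2-\frac m2 .
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}, assuming Proposition~\ref{pro:cyclic}]
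Take $k=m=n$, and obtain $\rho_i$ by inserting $i$ anywhere in $\pi(i)$. For $i\ne j$ we start $\rho_i$ at $j$ and $\rho_j$ at $i$. For $i=j$ we choose any cuts.

Let $i\ne j$. By~\eqref{eq:split}, the two cuts agree on a pair $\{p,q\}$ disjoint from $\{i,j\}$ exactly when the quad $\{i,j,p,q\}$ splits $i$ and $j$. Fewer than $2n$ pairs meet $\{i,j\}$, and $g_{ii}\le n^2/2$. Hence Observation~\ref{obs:types} gives
$$
\sum_{i,j}g_{ij}\le2\big(4\crq{\Pi}+3\,\nr(\Pi)\big)+\tfrac52n^3 .
$$
Comparing with Proposition~\ref{pro:cyclic} and dividing by $8$, we obtain
$$
\crq{\Pi}+\tfrac34\,\nr(\Pi)\ge\Big(\frac23+\frac{12}{5\pi^2}\Big)\frac{n^4}{64}-\frac38n^3 .
$$
Since $Z(n)\le n^4/64$, the theorem follows.
\end{proof}

\section{Proof of Proposition~\ref{pro:cyclic}}\label{sec:cyclic}

The proof rests on two lemmas about a pair of random angles.

\begin{defbox}{Setting for the two lemmas}
The random variables $\alpha,\beta$ are defined on the same probability space, and each is uniform on $(0,2\pi)$. We let $X=\alpha-\beta$. For two independent sample points $p,q$ we let
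$$
\Delta=\alpha(p)-\alpha(q),\qquad\Delta'=\beta(p)-\beta(q).
$$
Finally, $d$ is the probability that $\Delta$ and $\Delta'$ have opposite signs.
\end{defbox}

Let $\psi$ be the odd $2\pi$-periodic function with $\psi(t)=1-t/\pi$ for $0<t<2\pi$. The first lemma is a form of the relation between the rank correlations of Kendall and Spearman that underlies~\cite{Daniels}.

\begin{lemma}\label{lem:daniels}
$\displaystyle d=\frac16-\frac12\,\EE\big[\psi(\Delta)\psi(\Delta')\big]+\frac{\EE X^2}{2\pi^2}$.
\end{lemma}

\begin{proof}
For $|t|<2\pi$ we have $\sgn t=\psi(t)+t/\pi$. Therefore
$$
4d=\EE(\sgn\Delta-\sgn\Delta')^2=\EE\Big(\psi(\Delta)-\psi(\Delta')+\frac{X(p)-X(q)}\pi\Big)^2 .
$$
When one of $p,q$ is fixed, both $\Delta$ and $\Delta'$ are uniform modulo $2\pi$. So $\psi(\Delta)$ and $\psi(\Delta')$ have mean square $1/3$, and they are orthogonal to $X(p)$ and to $X(q)$. Also $\EE X=0$. Expanding the square gives
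$$
4d=\frac23-2\,\EE\big[\psi(\Delta)\psi(\Delta')\big]+\frac2{\pi^2}\,\EE X^2.\qedhere
$$
\end{proof}

The second lemma is the main analytic step, and we postpone its proof to Section~\ref{sec:angles}.

\begin{lemma}\label{lem:angles}
$\EE X^2+3\,\EE[\sin\Delta\sin\Delta']\ge\frac65$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:cyclic}]
We use the space $[m]\times(0,1)$ with the uniform probability measure. Given a linear order $L$ on $[m]$, let $r_L(a)$ be the number of elements before $a$, and define
$$
\lambda_L(a,t)=\frac{2\pi}m\big(r_L(a)+t\big).
$$
This variable is uniform on $(0,2\pi)$. Two cuts of the same cyclic order give variables that differ by a constant modulo $2\pi$. Let $\theta_i=\lambda_L$ for some fixed cut $L$ of $\rho_i$.

For a bounded odd $2\pi$-periodic function $f$, let
$$
K_f(i,j)=\EE\big[f\big(\theta_i(p)-\theta_i(q)\big)\,f\big(\theta_j(p)-\theta_j(q)\big)\big].
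$$
Then
\begin{equation}\label{eq:psd}
\sum_{i,j}K_f(i,j)=\EE\Big(\sum_if\big(\theta_i(p)-\theta_i(q)\big)\Big)^2\ge0 .
\end{equation}

Fix $(i,j)$, and let $L$ and $L'$ be the chosen cuts of $\rho_i$ and $\rho_j$. Put $\alpha=\lambda_L$ and $\beta=2\pi-\lambda_{L'}$. Since $f$ is odd and periodic, $\EE[f(\Delta)f(\Delta')]=-K_f(i,j)$.

Almost surely, $\Delta$ and $\Delta'$ have opposite signs exactly when the first coordinates of $p$ and $q$ are equal, or form a pair on which $L$ and $L'$ agree. Hence $d=(2g_{ij}+m)/m^2$. Lemmas~\ref{lem:daniels} and~\ref{lem:angles} now give
$$
\frac{2g_{ij}+m}{m^2}\ge\frac16+\frac3{5\pi^2}+\frac12K_\psi(i,j)+\frac3{2\pi^2}K_{\sin}(i,j).
$$
Averaging over $(i,j)$ and applying~\eqref{eq:psd} proves the proposition.
\end{proof}

\section{Proof of Lemma~\ref{lem:angles}}\label{sec:angles}

\subsection{A polynomial inequality}

Let
$$
P(u)=\frac{u^2}3+\frac{4u^3}{45}+\frac{u^4}{35}.
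$$
The standard series for $\arcsin^2$ gives, for $0\le u\le2$,
$$
\arccos^2(1-u)=2\sum_{k\ge1}\frac{(2u)^k}{k^2\binom{2k}k}\ge2u+P(u).
$$
Since $|x|\ge\arccos(\cos x)$, every real $x$ satisfies
\begin{equation}\label{eq:series}
x^2\ge2u+P(u),\qquad\text{where }u=1-\cos x .
\end{equation}

\begin{lemma}\label{lem:poly}
Let $c,y\in[-1,1]$ and $u=1-c$. Then
$$
P(u)\ge uy-\tfrac35\big(c^2+y^2-2c^2y^2\big).
$$
\end{lemma}

\begin{proof}
Fix $c$. We must show that $G(y)=P(u)+\frac35c^2-uy+\frac35(1-2c^2)y^2$ is nonnegative on $[-1,1]$. At the endpoints,
$$
G(-1)\ge G(1)=u\Big(\frac{(3-2u)^2}{45}+\frac{u^3}{35}\Big)\ge0 .
$$

Suppose that the minimum is not attained at an endpoint. Then $1-2c^2>0$, and the minimum is attained at $y_0=5u/(6-12c^2)<1$. The last inequality says that $12c^2-5c-1<0$, and so $-\frac16<c<\frac47$. Expanding,
\begin{align*}
1260\,(1-2c^2)\,G(y_0)&=1260\,(1-2c^2)\big(P(1-c)+\tfrac35c^2\big)-525\,(1-c)^2\\
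&=43-270c+67c^2+2384c^3-3420c^4+512c^5-72c^6\\
&=(1-4c)^2(40+48c-200c^2+29c^3)+(3+2c)\\
&\qquad+c^2(11-13c)+c^4(12+48c-72c^2).
\end{align*}
Each of the four polynomials
$$
40+48c-200c^2+29c^3,\quad3+2c,\quad11-13c,\quad12+48c-72c^2
$$
is concave on $[-\frac16,\frac47]$ and positive at both ends of this interval. Hence $G(y_0)\ge0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:angles}}

Let $A=|\EE e^{i(\alpha-\beta)}|$ and $B=|\EE e^{i(\alpha+\beta)}|$. Since $p$ and $q$ are independent,
$$
2\,\EE[\sin\Delta\sin\Delta']=\EE\cos(\Delta-\Delta')-\EE\cos(\Delta+\Delta')=A^2-B^2 .
$$
(The quantity $A^2-B^2$ is the circular correlation of~\cite{FL}.) Our goal is therefore to show that
$$
W:=\EE X^2+\tfrac32(A^2-B^2)\ge\tfrac65 .
$$

Choose a real number $\gamma$ such that $Y=\alpha+\beta-\gamma$ satisfies $\EE\cos Y=B$. Put
$$
c=\cos X,\quad y=\cos Y,\quad u=1-c,\quad U=\EE u,\quad R=\EE X^2-2U .
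$$

\medskip
\noindent{\sc Step 1}.\enspace{\em We have $B\le U$, $R\ge\frac13U^2$ and $R\ge B-\frac3{10}$.}
\medskip

The angles $Y+X=2\alpha-\gamma$ and $Y-X=2\beta-\gamma$ are uniform modulo $2\pi$. Hence $\EE[\cos kX\cos kY]=0$ for $k=1,2$. These two identities read
$$
\EE[cy]=0,\qquad\EE\big[c^2+y^2-2c^2y^2\big]=\tfrac12 .
$$
The first gives $B=\EE[uy]\le U$. By~\eqref{eq:series} we have $R\ge\EE P(u)\ge\frac13\EE u^2\ge\frac13U^2$. Finally, Lemma~\ref{lem:poly} and the second identity give $R\ge\EE P(u)\ge B-\frac3{10}$.

\medskip
\noindent{\sc Step 2}.\enspace{\em We have $W\ge\frac65$.}
\medskip

Since $A\ge|\EE\cos X|=|1-U|$,
$$
W\ge2U+R+\tfrac32(1-U)^2-\tfrac32B^2=\tfrac43+\tfrac32\big(U-\tfrac13\big)^2+R-\tfrac32B^2 .
$$
If $B\le\frac13$, we use $R\ge\frac13U^2\ge\frac13B^2$ and obtain
$$
W\ge\tfrac43-\tfrac76B^2\ge\tfrac{65}{54}>\tfrac65 .
$$
If $B\ge\frac13$, we use $U\ge B$ and $R\ge B-\frac3{10}$ and obtain
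$$
W\ge\tfrac43+\tfrac32\big(B-\tfrac13\big)^2+B-\tfrac3{10}-\tfrac32B^2=\tfrac65 .
$$
This proves Lemma~\ref{lem:angles}, and with it Theorem~\ref{thm:fourier}.\qed

\section{Concluding remarks}

Let $c^*$ be the least number such that $\crq{\Pi}+c^*\nr(\Pi)\ge Z(n)$ for all $n$ and all $\Pi$. Conjecture~\ref{con:arch} says that $c^*\le1$, and Theorem~\ref{thm:main} gives $c^*\le11/4$. The classical embedding of $K_7$ in the torus gives a bound in the other direction.

\begin{observation}\label{obs:torus}
There is a rotation system $\Pi$ of $K_7$ with $\crq{\Pi}=0$ and $\nr(\Pi)=14$. Since $Z(7)=9$, it follows that $c^*\ge9/14$.
\end{observation}

\begin{proof}
On the vertex set $\mathbb Z_7$ let $\pi(v)=(v+1,v+3,v+2,v+6,v+4,v+5)$. The offsets are the successive powers of $3$, so $\Pi$ is invariant under all maps $x\mapsto ax+b$ with $a\ne0$. These maps have two orbits on quads. One consists of the $21$ complements of three-term arithmetic progressions, and the other of the remaining $14$ quads.

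The quad $(0,1,2,3)$ lies in the first orbit and has labels $-1,-1,-1,-1$, so it is plane. The quad $(0,3,5,6)$ lies in the second orbit and has labels $-1,+1,+1,+1$, so it is non-realizable.
\end{proof}

A better choice of the root, or a better count of exposed quads, may bring the coefficient in Theorem~\ref{thm:main} closer to $3/2$. It cannot go further, because our rounding gives each non-realizable quad $3/2$ odd pairs on average. A proof of Conjecture~\ref{con:arch} along these lines would need a rounding that makes use of the actual signs of these quads.

We also do not know whether $c^*\le3/4$. An asymptotic version of this would follow if the constant $\frac1{12}+\frac3{10\pi^2}\approx0.1137$ in Proposition~\ref{pro:cyclic} could be raised to $\frac18$. A cyclic order together with its reverse shows that $\frac18$ would be best possible.

\end{document}
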